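\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Anticanonical fixed points on del Pezzo $\CC^*$-surfaces]{Anticanonical fixed points on log del Pezzo $\CC^*$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S\"uss' classification of log del Pezzo $\CC^*$-surfaces with Picard number one and Gorenstein index at most three, the toric surfaces included. Every non-toric surface of this kind turns out to have a fixed point which is the vertex of a pluri-anticanonical cone over an orbifold line. This determines the numerators in its combinatorial description, and the denominators are read off from the divisors of a few integers not exceeding $15$. The whole enumeration is carried out in the text.
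\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Log del Pezzo surfaces of Gorenstein index two were classified by Alexeev and Nikulin \cite{AN} and by Nakayama \cite{Nak}, and those of index three by Fujita and Yasutake \cite{FY}. When a torus acts, one can ask for explicit combinatorial lists. For Picard number one and index $1,2,3$ there are $5,7,18$ toric surfaces, see Dais \cite{Dais}. S\"uss \cite{Suess} found the non-toric $\CC^*$-surfaces, which form $13,10,36$ surfaces or one-parameter families.

The argument in \cite{Suess} bounds the denominators of the defining rational numbers in six separate cases. In one of them, for index three, the bounds are $q_1<12$ and $q_2<96$. All candidates within the bounds then have to be tested, and this test is not printed. The toric surfaces are quoted from \cite{Dais}, where they come from a case analysis of continued fractions. H\"attig, Hafner, Hausen and Springer \cite{HHHS} later used unit fraction identities to design algorithms which reach index $200$. Further algorithms are given in \cite{HHS} for all Picard numbers and in \cite{Bae} for toric varieties. These works go far beyond index three, and their lists are produced by computer.

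For index at most three the search can be avoided. After resolving, the source and the sink of the action are curves whose self-intersection numbers add up to at most $-3$, so one of them is at most $-2$. We deduce that a non-toric surface has a fixed point at which all the defining fractions can be written with one common numerator, namely the local index (Theorem~\ref{thm:key}). For all but a few surfaces, two divisibility conditions on the denominators then decide everything. The toric surfaces are handled by the same criteria, using the action given by the ray of largest weight.

Apart from standard facts on surfaces and toric geometry, we rely only on the combinatorial description of $\CC^*$-surfaces, recalled in section~\ref{sec:surf}. Section~\ref{sec:div} treats divisors and section~\ref{sec:sing} the local conditions. The propositions of these two sections are known in greater generality, see \cite{Wat,Suess,LS,HHS}, and we include their proofs. Section~\ref{sec:dp} contains the fixed point theorem and the classification, which is stated as Theorem~\ref{thm:main}.

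\section{$\CC^*$-surfaces}\label{sec:surf}
Surfaces are normal and projective over $\CC$, and actions are effective. Fractions are written in lowest terms with positive denominator. A \emph{log del Pezzo surface} $X$ has log terminal singularities and ample $-K_X$. Such a surface is rational \cite[Prop.~3.6]{Nak}. Its \emph{index} is the least $\ell\geq1$ for which $\ell K_X$ is Cartier. We use the language of \cite{Suess}.

\begin{defn}
A \emph{multidivisor} $\Xi=\sum_{P\in\PP^1}\Xi_P\otimes P$ consists of finite non-empty sets $\Xi_P\subset\QQ$, almost all equal to $\{0\}$, and a set of \emph{marked} sides contained in $\{+,-\}$. We denote the greatest and the least element of $\Xi_P$ by $a_P^+$ and $a_P^-$, write $a_P^\pm=p_P^\pm/q_P^\pm$ and put
\[
e_\pm=\pm\sum_P a_P^\pm,\qquad \chi_\pm=2-\sum_P\Bigl(1-\frac1{q_P^\pm}\Bigr).
\]
On a marked side we require $e_\pm>0$. \emph{Equivalence} is generated by translating finitely many $\Xi_P$ by integers with sum zero, by automorphisms of $\PP^1$, and by $\Xi\mapsto-\Xi$, which exchanges the sides.
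\end{defn}

The following description goes back to \cite{OW}. See also \cite{AHS} and \cite[Section~5.4]{ADHL}.

\begin{thm}\label{thm:dict}
Rational $\CC^*$-surfaces, up to equivariant isomorphism and inversion of the action, correspond to equivalence classes of multidivisors. The surface $X=X(\Xi)$ has function field $\CC(\PP^1)(t)$, with $t$ of weight one, and comes with morphisms $X\xleftarrow{\psi}\tX\to\PP^1$ as follows.
\begin{enumerate}
\item The invariant prime divisors of $\tX$ are two disjoint sections $S_\pm$ and the components $D_{P,a}$, $a\in\Xi_P$, of the fibres. For $f\in\CC(\PP^1)^*$ we have
\[
\divisor(ft^k)=kS_+-kS_-+\sum_P\sum_{p/q\in\Xi_P}(q\ord_Pf+kp)\,D_{P,p/q}.
\]
\item Over a small disc around $P$ with coordinate $z$, the surface $\tX$ coincides with the toric surface with torus coordinates $(z,t)$ and rays $(0,\pm1)$ and $(q,p)$, $p/q\in\Xi_P$. These rays give $S_\pm$ and $D_{P,p/q}$.
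\item On each marked side $\psi$ contracts $S_\pm$ to a point $x_\pm$. Elsewhere $\psi$ is an isomorphism.
\end{enumerate}
\end{thm}

The points $x_\pm$ are the \emph{elliptic} fixed points. A point where two components of a fibre of $\tX$ meet is a \emph{hyperbolic} fixed point.

\begin{lem}\label{lem:iso}
A log del Pezzo surface $X(\Xi)$ is toric if and only if at most two of the $\Xi_P$ differ from a single integer. Two non-toric ones are isomorphic exactly when their multidivisors are equivalent, and two toric ones exactly when their fans are isomorphic.
\end{lem}
\begin{proof}
As $-K_X$ is ample, $\Aut(X)$ is a linear algebraic group, so its maximal tori are conjugate. This gives the statements on isomorphisms. It also shows that on a toric $X$ the action extends to a two-dimensional torus. This torus acts on $\PP^1$ with an open orbit, so at most two fibres are reducible or multiple. Conversely, if $\Xi$ is supported in $\{0,\infty\}$, the standard $\CC^*$-action on $\PP^1$ lifts to $X$.
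\end{proof}

\section{Invariant divisors}\label{sec:div}

\begin{prop}\label{prop:cartier}
Let $X=X(\Xi)$.
\begin{enumerate}
\item An invariant divisor $D$ with coefficient $c_P$ along $D_{P,a_P^+}$ is Cartier at $x_+$ if and only if there is an integer $k$ with $ke_+=\sum_Pc_P/q_P^+$ and $kp_P^+\equiv c_P \pmod{q_P^+}$ for all $P$.
\item $X$ is $\QQ$-factorial, and its Picard number is the number of unmarked sides plus $\sum_P(\#\Xi_P-1)$.
\end{enumerate}
\end{prop}
\begin{proof}
On an invariant affine neighbourhood of $x_+$ the sheaf $\mathcal O(D)$ is generated by homogeneous sections. If its stalk is free, one of them generates the stalk. So $D$ is Cartier at $x_+$ exactly if it agrees there with some $\divisor(ft^k)$. This means $\ord_Pf=(c_P-kp_P^+)/q_P^+$ for all $P$, and such an $f$ exists exactly if these numbers are integers with sum zero. This proves (1).

Choose a finite non-empty $T\subset\PP^1$ with $\Xi_P=\{0\}$ outside $T$. The open subset $U=(\PP^1\setminus T)\times\CC^*$ of $X$ has trivial class group, so every divisor is equivalent to an invariant one. By (1), its mirror image and the toric charts, $X$ is $\QQ$-factorial. The class group is generated by the unmarked sections and the $D_{P,a}$ with $P\in T$. The relations form the group $\mathcal O(U)^*/\CC^*$ of rank $\#T$. This proves (2).
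\end{proof}

From now on the Picard number is one. Up to equivalence there are two shapes:
\begin{align}
\Xi&=\{a_-,a_+\}\otimes P_0+\textstyle\sum_{i=1}^r a_i\otimes P_i,&&\text{$a_-<a_+$, both sides marked;}\tag{I}\\
\Xi&=\textstyle\sum_{i=1}^r a_i\otimes P_i,&&\text{only the side $+$ marked.}\tag{II}
\end{align}
We write $a_i=p_i/q_i$ and $a_\pm=p_\pm/q_\pm$, and abbreviate $\Xi$ by the list of its coefficients. In case (I) we have $e_++e_-=a_+-a_-$. Put $\alpha_\pm=\chi_\pm/e_\pm$ on a marked side, and $\alpha_-=1$ in case (II).

Let $\eta$ be a rational one-form on $\PP^1$. In the toric charts $\frac{dz}z\wedge\frac{dt}t$ has simple poles along the boundary. Hence the divisor of $\eta\wedge\frac{dt}t$ is
\begin{equation}\label{eq:K}
K_{\tX}=V-S_+-S_-,\qquad V=\sum_P\sum_{p/q\in\Xi_P}\bigl(q(\ord_P\eta+1)-1\bigr)D_{P,p/q}.
\end{equation}
The only component over $P$ meeting $S_\pm$ is $D_{P,a_P^\pm}$, with intersection number $1/q_P^\pm$. So $V\cdot S_\pm=-\chi_\pm$, and $\divisor(t)\cdot S_\pm=0$ gives $S_\pm^2=-e_\pm$. Therefore
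\begin{equation}\label{eq:pull}
\psi^*K_X=V-\alpha_+S_+-\alpha_-S_-.
\end{equation}

\begin{prop}\label{prop:ample}
If $\chi_\pm>0$ on the marked sides, then $-K_X$ is ample and
\[
K_X^2=(\alpha_++\alpha_-)^2\Big/\sum_{\text{marked sides}}\frac1{e_\pm}.
\]
\end{prop}
\begin{proof}
Let $F\subset X$ be the image of a general fibre. In case (II), formula \eqref{eq:K} gives $-K_X\sim_\QQ S_-+\chi_+F$. In case (I) put $D_\pm=D_{P_0,a_\pm}$. Then $F\sim q_+D_++q_-D_-$, and
\[
-K_X\sim_\QQ D_++D_-+\Bigl(1-\sum_{i=1}^r\bigl(1-\tfrac1{q_i}\bigr)\Bigr)F\sim_\QQ q_+\chi_+D_++q_-\chi_-D_-.
\]
In Picard number one a non-zero effective divisor is ample, and $K_X^2=(K_X\cdot F)^2/F^2$. By \eqref{eq:pull} we have $-K_X\cdot F=\alpha_++\alpha_-$. Finally $\psi^*F$ is the sum of the fibre and the marked $S_\pm/e_\pm$, so $F^2$ is the sum of the marked $1/e_\pm$.
\end{proof}

\section{Singularities}\label{sec:sing}
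For a positive integer $\ell$ we put
\[
k_\pm=\ell\alpha_\pm,\qquad n=k_++k_-,\qquad\text{and in case (I)}\quad j=\ell\,\frac{1/q_+-1/q_-}{a_+-a_-}.
\]

\begin{prop}\label{prop:crit}
$X$ is a log del Pezzo surface if and only if $\chi_\pm>0$ on the marked sides. The divisor $\ell K_X$ is Cartier if and only if, for both signs,
\begin{equation}
k_\pm\in\ZZ\quad\text{and}\quad \pm k_\pm p_P^\pm\equiv\ell\pmod{q_P^\pm}\quad\text{for all }P,\tag{C$_\pm$}
\end{equation}
and in case (I) also
\begin{equation}
(k_+-j)/q_+\in\ZZ.\tag{H}
\end{equation}
Given \textup{(C$_\pm$)}, condition \textup{(H)} is equivalent to $(k_-+j)/q_-\in\ZZ$.
\end{prop}
\begin{proof}
We have $\psi^*K_X=K_{\tX}+\sum_\pm(1-\alpha_\pm)S_\pm$, and this pair is locally toric. So $X$ is log terminal exactly if $\alpha_\pm>0$. Ampleness then follows from Proposition~\ref{prop:ample}.

Proposition~\ref{prop:cartier} and \eqref{eq:K} show that (C$_\pm$) is the condition for $-\ell K_X$ to be Cartier at $x_\pm$. Every other singular point belongs to a cone in a toric chart. There the condition is that the linear form with value $\ell$ on both primitive generators is integral. For the generators $(0,-1)$ and $(q_i,p_i)$ in case (II) this says $q_i\mid\ell(p_i+1)$, which is (C$_-$) with $k_-=\ell$. At the hyperbolic point the generators are $(q_\pm,p_\pm)$, and the form has coefficients $(\ell-jp_\pm)/q_\pm$ and $j$, for either sign. By (C$_\pm$) it is integral exactly if $j$ is an integer congruent to $\pm k_\pm$ modulo $q_\pm$.
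\end{proof}

Two observations will be used repeatedly. First, suppose that $k_\pm\in\ZZ$ and that one of the two congruences (C$_\pm$) holds at a point $P_i$ with $i\geq1$. Then the other one is equivalent to
\begin{equation}\label{eq:div}
q_i\mid n.
\end{equation}
Second, $j=(k_+e_+-k_-e_-)/(e_++e_-)$ is a weighted mean of $k_+$ and $-k_-$. So on a log del Pezzo surface
\begin{equation}\label{eq:j}
-k_-<j<k_+.
\end{equation}

\begin{defn}
An elliptic fixed point $x_\pm$ is \emph{anticanonical of level} $\iota\in\ZZ_{>0}$ if
\[
e_\pm=\iota\chi_\pm\quad\text{and}\quad\pm p_P^\pm\equiv\iota\pmod{q_P^\pm}\quad\text{for all }P.
\]
It is a \emph{fork} if at least three of its denominators $q_P^\pm$ exceed one.
\end{defn}

The first notion says that $\pm\sum a_P^\pm P$ is linearly equivalent to $-\iota$ times the orbifold canonical divisor $K_{\PP^1}+\sum(1-1/q_P^\pm)P$. The denominators of such a point are prime to $\iota$, and (C$_\pm$) holds exactly if $\iota\mid\ell$.

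\begin{exmp}
For $\Xi=(\{-1,0\},\frac34,\frac3{13})$ we find $e_+=\frac{51}{52}$, $e_-=\frac1{52}$ and $\chi_\pm=\frac{17}{52}$. The point $x_+$ is anticanonical of level $3$. For $\ell=3$ we get $n=1+51$, which is divisible by $4$ and $13$, and $j=0$. So $X$ is a log del Pezzo surface of index $3$ and degree $\frac{17}3$.
\end{exmp}

\begin{rem}\label{rem:names}
The types of the singularities are read off as follows. A singular point which is not a fork is toric. Its order is the determinant of its cone. This is $q_+q_-(a_+-a_-)$ at the hyperbolic point, $q_i$ on the unmarked section, and $e_\pm\prod_Pq_P^\pm$ at $x_\pm$. Its index $h$ is the least $\ell$ satisfying the local condition in the proof above. The cone is spanned by primitive vectors $(x,h)$ and $(x+m,h)$, so for $h\leq3$ it is determined by $h$ and the order $hm$, up to shearing and reflection. We write $A_{m-1}$ for index $1$ and order $m$, $K_m$ for index $2$ and order $4m$, and $L_m$ for index $3$ and order $3m$.

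Over an anticanonical fork of level $1$ the map $\psi$ is crepant, and each denominator $q$ gives a point $A_{q-1}$ on $\tX$. So the denominators $(2,2,m)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ give $D_{m+2}$, $E_6$, $E_7$, $E_8$. We write $M_m$ for the anticanonical fork of level $3$ with denominators $(2,2,m)$.
\end{rem}

\section{Del Pezzo surfaces of index at most three}\label{sec:dp}
Fix $\ell\in\{2,3\}$. We call $X$ \emph{admissible} if it is a log del Pezzo $\CC^*$-surface of Picard number one and $\ell K_X$ is Cartier. The surfaces of index one are those which are admissible for both values of $\ell$.

For non-toric $X$ we remove integral $a_i$ by an equivalence. Then all $q_i\geq2$, and by Lemma~\ref{lem:iso} we have $r\geq2$ in case (I) and $r\geq3$ in case (II).

\subsection{An anticanonical fixed point}
Put $b_\pm=\sum_P\lceil\pm a_P^\pm\rceil$. On the minimal resolution of $\tX$ the sections have self-intersection $-b_\pm$, but we only need the formula.

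\begin{lem}\label{lem:b}
Let $X$ be admissible and let $x_+$ be an elliptic fixed point with $b_+\geq2$. Then either $x_+$ is anticanonical, or $\ell=3$, $k_+=2$ and all $q_P^+$ are prime to $6$.
\end{lem}
\begin{proof}
We have $p/q\geq\lceil p/q\rceil-(1-1/q)$, with equality exactly if $p\equiv1\pmod q$. Summing gives $e_+\geq b_+-2+\chi_+\geq\chi_+$, hence $1\leq k_+\leq\ell$. If $k_+=\ell$, equality holds throughout and $x_+$ is anticanonical of level $1$. If $k_+=1$, it is anticanonical of level $\ell$ by (C$_+$). Otherwise $\ell=3$ and $k_+=2$, and $2p\equiv3\pmod q$ with $\gcd(p,q)=1$ forces $\gcd(q,6)=1$.
\end{proof}

\begin{thm}\label{thm:key}
Let $X$ be admissible and non-toric.
\begin{enumerate}
\item Every fork is anticanonical of level $1$ or $3$. Its denominators greater than one form a Platonic triple $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
\item $X$ has an anticanonical elliptic fixed point.
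\end{enumerate}
\end{thm}
\begin{proof}
Let $x_+$ be a fork. As $\chi_+>0$, exactly three denominators exceed one, and their reciprocals have sum $\sigma>1$. So they form a Platonic triple, and $b_+\geq e_++\sigma>1$. One of them is $2$, which excludes both the exception in Lemma~\ref{lem:b} and level $2$. This proves (1).

For (2) we may assume that there is no fork. Then we are in case (I) with $r=2$ and $q_\pm=1$. Hence
\[
b_++b_-=(a_+-a_-)+2\geq3,
\]
and we may assume $b_+\geq2$. Suppose that $x_+$ is the exception of Lemma~\ref{lem:b}. Then $q_1,q_2\geq5$, so $\chi_\pm\leq\frac25$ and
\[
1\leq e_++e_-\leq\frac65\Bigl(\frac12+\frac1{k_-}\Bigr).
\]
Thus $k_-\leq3$, and $q_1\mid 2+k_-$ forces $k_-=3$. Since the $q_i$ are prime to $3$, condition (C$_-$) now says that $x_-$ is anticanonical of level $1$.
\end{proof}

Part (1) can also be extracted from the normal forms of log terminal surface singularities in \cite{ABHW}. Part (2) extends this normal form to the surfaces with only cyclic singularities.

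\subsection{Classification}
\subsubsection*{Case (I) with at most one fork}
Here $r=2$. If there is a fork, we let it be $x_+$. Otherwise we let $x_+$ be an anticanonical point of the greatest level that occurs. In both situations $q_-=1$ and $x_+$ is anticanonical of level $\iota\in\{1,\ell\}$. With $q=q_+$ we therefore have, up to equivalence,
\begin{equation}\label{eq:normal}
\Xi=\Bigl(\Bigl\{-d,\frac\iota q-\iota\Bigr\},\ \frac\iota{q_1},\ \frac\iota{q_2}\Bigr),\qquad d\in\ZZ,\quad 2\leq q_1\leq q_2,\quad\gcd(\iota,qq_1q_2)=1.
\end{equation}
Write $k=k_+=\ell/\iota$ and $p=(d-\iota)q+\iota$. Then
\[
\chi_-=\frac1{q_1}+\frac1{q_2},\quad e_-=d-\iota\chi_-,\quad n=\frac{kd}{e_-},\quad a_+-a_-=\frac pq,\quad j=-\frac{\ell(q-1)}p.
\]
Condition (C$_+$) holds automatically. By \eqref{eq:div}, condition (C$_-$) says that $n/q_1$ and $n/q_2$ are integers. The second implies the first, because $\iota n/q_1=dn-\iota n/q_2-kd$ and $\gcd(\iota,q_1)=1$. As $q_-=1$, condition (H) says $j\in\ZZ$. So by Proposition~\ref{prop:crit}, the data \eqref{eq:normal} define an admissible surface if and only if
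\begin{gather}
q_1q_2e_-=(dq_1-\iota)q_2-\iota q_1\ \text{ is a positive divisor of }\ kdq_1,\tag{A}\\
\tfrac1q+\tfrac1{q_1}+\tfrac1{q_2}>1\ \text{ and }\ p\ \text{ is a positive divisor of }\ \ell(q-1).\tag{B}
\end{gather}
Note that (A) does not involve $q$, and that for $q=1$ it implies (B).

Suppose first that $\iota=1$ and $d\geq2$. As $\chi_-\leq1$, we get $k_-=\ell\chi_-/(d-\chi_-)\leq\ell$, with equality exactly for
\begin{equation}\label{eq:222}
\iota=1,\qquad d=q_1=q_2=2.
\end{equation}
This solves (A) for both $\ell$. Smaller values of $k_-$ do not occur. Indeed, $k_-=1$ gives $j=0$ by \eqref{eq:j}, so $q=1$ and $x_-$ is anticanonical of level $\ell$, against our choice of $x_+$. And $k_-=2$, $\ell=3$ gives $n=q_1=q_2=5$ and then $d=1$.

Now let $\iota=d=1$ or $\iota=\ell$. From (A) and $q_2\geq q_1$ we obtain $d\geq1$ and
\[
\iota/d<q_1\leq k+2\iota/d.
\]
The next table lists all $(\iota,d,q_1)$ in this range, condition (A), and its solutions $q_2\geq q_1$ prime to $\iota$. A dash means that there is none.
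\[
\begin{array}{ccclll}
\toprule
\iota&d&q_1&\text{(A)}&q_2\text{ for }\ell=2&q_2\text{ for }\ell=3\\
\midrule
1&1&2&q_2-2\mid2\ell&3,4,6&3,4,5,8\\
 & &3&2q_2-3\mid3\ell&3&3,6\\
 & &4&3q_2-4\mid4\ell&4&-\\
 & &5&4q_2-5\mid5\ell&-&5\\
\midrule
2&1&3&q_2-6\mid3&7,9\\
 & &5&3q_2-10\mid5&5\\
 &2&3&4q_2-6\mid6&3\\
\midrule
3&1&4&q_2-12\mid4&&13,14,16\\
 & &5&2q_2-15\mid5&&8,10\\
 & &7&4q_2-21\mid7&&7\\
 &2&2&q_2-6\mid4&&7,8,10\\
 & &4&5q_2-12\mid8&&4\\
 &3&2&3q_2-6\mid6&&4\\
 &4&2&5q_2-6\mid8&&2\\
 &5&2&7q_2-6\mid10&&-\\
 &6&2&9q_2-6\mid12&&2\\
\bottomrule
\end{array}
\]
Each solution of (A) gives a surface with $q=1$. The solutions of (B) with $q\geq2$ are the following.
\begin{itemize}
\item If $\iota=d=1$, then $p=1$, so $(q,q_1,q_2)$ only has to be Platonic. This allows $q\leq5$ for $(q_1,q_2)=(2,3)$, $q\leq3$ for $(2,4)$ and $(2,5)$, and $q=2$ for $(3,3)$, $(2,6)$ and $(2,8)$.
\item For \eqref{eq:222} we have $p=q+1$, and (B) becomes $q+1\mid2\ell$. So $q=3$ for $\ell=2$, and $q=2,5$ for $\ell=3$.
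\item If $\iota=\ell$, the Platonic triple is prime to $\iota$. So $\iota=3$, the triple is $(2,2,m)$ and $q_1=2$. For $d=2,3$ we have $q_2>2$, hence $q=2$ and $p=1,3$, and all four solutions of (A) satisfy (B). For $d=4$ we need $q+3\mid12$, which forces $3\mid q$. For $d=6$ the number $p=3q+3$ is too large.
\end{itemize}

\subsubsection*{Case (I) with two forks}
Let $\iota_+\geq\iota_-$ be the levels, which lie in $\{1,3\}$ and divide $\ell$. From $\iota_+\equiv p_i\equiv-\iota_-\pmod{q_i}$ we see that $q_i$ divides $\iota_++\iota_-$ and is prime to $\iota_+$. So $q_i=2$, or $q_i=4$ and $(\iota_+,\iota_-)=(3,1)$.

If $r=3$, then $q_\pm=1$, and we may take $q_1=q_2=2$. As $e_\pm=\iota_\pm/q_3$, we get
\[
\Xi=\Bigl(\Bigl\{-\iota_+-\frac{\iota_++\iota_-}{q_3},-\iota_+\Bigr\},\ \frac{\iota_+}2,\ \frac{\iota_+}2,\ \frac{\iota_+}{q_3}\Bigr)
\]
with $(\iota_+,\iota_-,q_3)=(1,1,2)$, $(3,1,2)$, $(3,3,2)$ or $(3,1,4)$. Here $j=0$, so (H) holds and all four occur.

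If $r=2$, then $q_\pm\geq2$. By (H) and \eqref{eq:j}, the numbers $k_+-j$ and $k_-+j$ are positive multiples of $q_+$ and $q_-$. Thus $n\geq q_++q_-\geq4$. For $\iota_+=3$ we would have $k_+=1$ and $n\leq4$, hence $q_\pm=2$ and $j=0$, which violates (H). So $\iota_\pm=1$ and
\[
\Xi=\Bigl(\Bigl\{-1-\frac1{q_-},-1+\frac1{q_+}\Bigr\},\ \frac12,\ \frac12\Bigr),\qquad\frac{k_+-j}{q_+}=\frac{2\ell}{q_++q_-}.
\]
Now (H) means $q_++q_-=2\ell$. Up to order, $(q_+,q_-)$ is $(2,2)$ for $\ell=2$, and $(2,4)$ or $(3,3)$ for $\ell=3$.

\subsubsection*{Case (II)}
The point $x_+$ is a fork of level $\iota\in\{1,3\}$ dividing $\ell$. Hence $\Xi=(-\frac\iota2,\frac\iota{q_2},\frac\iota{q_3})$ with $(2,q_2,q_3)$ Platonic. The only remaining condition is that the denominators divide $n=\ell/\iota+\ell$. For $\iota=1$ we have $n=2\ell$, which allows $(2,2,2)$ for both $\ell$, $(2,2,4)$ for $\ell=2$, and $(2,2,3)$, $(2,2,6)$, $(2,3,3)$ for $\ell=3$. For $\iota=3$ we have $n=4$, which allows $(2,2,2)$ and $(2,2,4)$.

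\subsubsection*{The toric case}
The three primitive generators of the fan satisfy a relation $\sum\lambda_iv_i=0$ with $\lambda_0\geq\lambda_1\geq\lambda_2>0$. Choose coordinates such that
\[
v_0=(0,-1),\qquad v_1=(q_1,p_1),\qquad v_2=(-q_2,p_2),\qquad q_1,q_2\geq1.
\]
Then $X$ is given by the multidivisor $(a_1,a_2)$ of shape (II). We drop the subscript $+$, so that $e=a_1+a_2$, $\chi=\frac1{q_1}+\frac1{q_2}$ and $k=\ell\chi/e$. Since $(\lambda_0:\lambda_1:\lambda_2)=(e:\frac1{q_1}:\frac1{q_2})$, we have
\begin{equation}\label{eq:toric}
k\leq\ell(1+q_1/q_2)\leq2\ell.
\end{equation}
By Proposition~\ref{prop:crit} and \eqref{eq:div}, $X$ is admissible exactly if $k\in\ZZ$ and each $q_i$ divides both $n=k+\ell$ and $\ell(p_i+1)$. We list the pairs up to order and up to $(a_1+m,a_2-m)$, $m\in\ZZ$.

Suppose that $\ell\nmid k$. Then the $q_i$ are prime to $\ell$, so $a_i\equiv-1/q_i\pmod\ZZ$. For given $k$ and divisors $q_1,q_2$ of $n$ there is thus at most one pair, and it exists exactly if $e+\chi=(n/q_1+n/q_2)/k$ is an integer. For $k=1$ we get $(\frac\ell{q_1},\frac\ell{q_2})$ with $q_i\mid\ell+1$. For $k=2$ and $\ell=3$ we have $q_i\mid5$ and get $(3,0)$, $(2,-\frac15)$ and $(\frac45,-\frac15)$. Otherwise $(k,n)$ is $(3,5)$, $(4,7)$ or $(5,8)$, and \eqref{eq:toric} gives $q_1/q_2\geq\frac12,\frac13,\frac23$ respectively. This forces $q_1=q_2$ and then $k\mid2n$, which is false.

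Suppose that $k=\ell$. The conditions say that $q_i\mid2\ell$ and $(a_1,a_2)=(\frac1{q_1}+s,\frac1{q_2}-s)$ with $\ell s\in\ZZ$. We may take $|s|\leq\frac12$, and $s=0$ is always possible. For $s\neq0$, the only sums $\frac1q\pm s$ with $q\mid2\ell$ which have denominator $q$ are $\frac14\pm\frac12$, $\frac13+\frac13$ and $\frac16-\frac13$. They give $(\frac34,-\frac14)$ for $\ell=2$ and $(\frac23,-\frac16)$ for $\ell=3$.

Suppose that $k=2\ell$. Then $q_1=q_2=q$ divides $3\ell$, and $p_1+p_2=1$. As the $p_i$ are prime to $q$, the number $q$ is odd, and $p_i\equiv-1\pmod3$ if $3\mid q$. We get $(\frac2q,-\frac1q)$ with $q=1,3$, and for $\ell=3$ also $(\frac29,-\frac19)$ and $(\frac59,-\frac49)$. All of these satisfy the conditions. The unimodular map $(x,y)\mapsto(5x-9y,x-2y)$ carries the last fan to the one before it, so we discard $(\frac59,-\frac49)$.

\subsection{The resulting lists}
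In the tables, an entry with braces has shape (I) and an entry without braces has shape (II). An entry with four coefficients is a one-parameter family, the parameter being the cross ratio of $P_0,\dots,P_3$.

\begin{thm}\label{thm:main}
Up to isomorphism, the log del Pezzo $\CC^*$-surfaces of Picard number one and index at most three are exactly those in Tables~\ref{tab:1}--\ref{tab:toric}. Different entries give non-isomorphic surfaces. Their numbers are as follows.
\begin{center}\upshape
\begin{tabular}{lccc}
\toprule
index&$1$&$2$&$3$\\
\midrule
non-toric surfaces with two elliptic fixed points&$11$&$9$&$28$\\
one-parameter families with two elliptic fixed points&$1$&$0$&$3$\\
non-toric surfaces with one elliptic fixed point&$1$&$1$&$5$\\
toric surfaces&$5$&$7$&$18$\\
\bottomrule
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
The tables collect the solutions found above. We have shown that each of them is admissible and that every admissible surface is among them.

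An equivalence of non-toric multidivisors preserves the $q_i$ up to order. It also preserves the unordered pair $\{(q_+,e_+),(q_-,e_-)\}$ in case (I), and $e_+$ in case (II). No two entries agree in these data, so Lemma~\ref{lem:iso} shows that the surfaces are distinct. By the same lemma, a member of a family is isomorphic to only finitely many others.

For a toric entry with $k\leq\ell$ we have $e\geq\chi$, hence $\lambda_0>\lambda_1$. So the fan determines $v_0$, and with it the pair $(a_1,a_2)$ up to the two moves named above. The listed pairs are distinct under these moves. In the three entries with $k=2\ell$ all $\lambda_i$ are equal, and the cones have determinant $1$, $3$ and $9$ respectively.

Consequently the entries of index one are those obtained for both values of $\ell$, and any other entry has index $\ell$. Degrees and singularities are given by Proposition~\ref{prop:ample} and Remark~\ref{rem:names}.
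\end{proof}

\begin{table}[htbp]
\caption{Non-toric surfaces of index $1$}\label{tab:1}
\renewcommand{\arraystretch}{1.25}
$\begin{array}{lcl@{\qquad}lcl}
\toprule
\Xi&K_X^2&\text{sing.}&\Xi&K_X^2&\text{sing.}\\
\midrule
\{-1,0\},\frac12,\frac13&5&A_4&\{-1,-\frac23\},\frac12,\frac14&1&E_7\,A_1\\
\{-1,-\frac12\},\frac12,\frac13&4&D_5&\{-1,0\},\frac13,\frac13&2&A_5\,A_2\\
\{-1,-\frac23\},\frac12,\frac13&3&E_6&\{-1,-\frac12\},\frac13,\frac13&1&E_6\,A_2\\
\{-1,-\frac34\},\frac12,\frac13&2&E_7&\{-2,0\},\frac12,\frac12&2&2A_3\,A_1\\
\{-1,-\frac45\},\frac12,\frac13&1&E_8&\{-2,-1\},\frac12,\frac12,\frac12&1&2D_4\\
\{-1,0\},\frac12,\frac14&3&A_5\,A_1&-\frac12,\frac12,\frac12&2&D_4\,3A_1\\
\{-1,-\frac12\},\frac12,\frac14&2&D_6\,A_1\\
\bottomrule
\end{array}$
\end{table}

\begin{table}[htbp]
\caption{Non-toric surfaces of index $2$}\label{tab:2}
\renewcommand{\arraystretch}{1.25}
$\begin{array}{lcl@{\qquad}lcl}
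\toprule
\Xi&K_X^2&\text{sing.}&\Xi&K_X^2&\text{sing.}\\
\midrule
\{-1,0\},\frac12,\frac16&2&A_7\,K_1&\{-1,0\},\frac23,\frac29&2&K_6\,A_2\\
\{-1,-\frac12\},\frac12,\frac16&1&D_8\,K_1&\{-1,0\},\frac25,\frac25&1&K_5\,A_4\\
\{-1,0\},\frac14,\frac14&1&A_7\,K_2&\{-2,0\},\frac23,\frac23&1&K_3\,A_5\,A_1\\
\{-2,-\frac23\},\frac12,\frac12&1&D_5\,A_3\,K_1&\{-\frac32,-\frac12\},\frac12,\frac12&1&2D_4\,K_1\\
\{-1,0\},\frac23,\frac27&5&K_5&-\frac12,\frac12,\frac14&1&D_6\,2A_1\,K_1\\
\bottomrule
\end{array}$
\end{table}

\begin{table}[htbp]
\caption{Non-toric surfaces of index $3$}\label{tab:3}
\renewcommand{\arraystretch}{1.25}
$\begin{array}{lcl@{\qquad}lcl}
\toprule
\Xi&K_X^2&\text{sing.}&\Xi&K_X^2&\text{sing.}\\
\midrule
\{-1,0\},\frac12,\frac15&\frac73&A_6\,L_1&\{-2,-\frac32\},\frac32,\frac37&\frac{16}3&M_7\\
\{-1,-\frac12\},\frac12,\frac15&\frac43&D_7\,L_1&\{-2,-\frac32\},\frac32,\frac38&\frac83&M_8\,A_1\\
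\{-1,-\frac23\},\frac12,\frac15&\frac13&E_8\,L_1&\{-2,-\frac32\},\frac32,\frac3{10}&\frac43&M_{10}\,A_3\\
\{-1,0\},\frac12,\frac18&\frac53&A_9\,L_2&\{-2,0\},\frac34,\frac34&\frac23&L_8\,A_7\,A_1\\
\{-1,-\frac12\},\frac12,\frac18&\frac23&D_{10}\,L_2&\{-3,0\},\frac32,\frac34&1&L_6\,A_5\,A_2\\
\{-1,0\},\frac13,\frac16&1&A_8\,L_3&\{-3,-\frac32\},\frac32,\frac34&\frac23&M_4\,A_5\,L_1\\
\{-1,0\},\frac15,\frac15&\frac23&A_9\,L_5&\{-4,0\},\frac32,\frac32&\frac43&L_4\,2A_3\\
\{-2,-\frac12\},\frac12,\frac12&\frac43&D_4\,A_3\,L_1&\{-6,0\},\frac32,\frac32&\frac23&2L_4\,A_5\\
\{-2,-\frac45\},\frac12,\frac12&\frac23&D_7\,A_3\,L_2&\{-\frac54,-\frac12\},\frac12,\frac12&\frac23&D_6\,D_4\,L_2\\
\{-1,0\},\frac34,\frac3{13}&\frac{17}3&L_{17}&\{-\frac43,-\frac23\},\frac12,\frac12&\frac23&2D_5\,L_2\\
\{-1,0\},\frac34,\frac3{14}&3&L_{18}\,A_1&\{-5,-3\},\frac32,\frac32,\frac32&\frac23&M_2\,D_4\,A_1\\
\{-1,0\},\frac34,\frac3{16}&\frac53&L_{20}\,A_3&\{-6,-3\},\frac32,\frac32,\frac32&\frac13&2M_2\,A_2\\
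\{-1,0\},\frac35,\frac38&\frac{13}3&L_{13}&\{-4,-3\},\frac32,\frac32,\frac34&\frac13&M_4\,D_6\\
\{-1,0\},\frac35,\frac3{10}&1&L_{15}\,A_4&-\frac12,\frac12,\frac13&\frac43&D_5\,2A_1\,L_1\\
\{-1,0\},\frac37,\frac37&\frac23&L_{14}\,A_6&-\frac12,\frac12,\frac16&\frac23&D_8\,2A_1\,L_2\\
\{-2,0\},\frac32,\frac37&6&L_9\,A_1&-\frac12,\frac13,\frac13&\frac23&E_6\,A_1\,2L_1\\
\{-2,0\},\frac32,\frac38&\frac{10}3&L_{10}\,2A_1&-\frac32,\frac32,\frac32&\frac83&M_2\,3A_1\\
\{-2,0\},\frac32,\frac3{10}&2&L_{12}\,A_3\,A_1&-\frac32,\frac32,\frac34&\frac43&M_4\,A_3\,2A_1\\
\bottomrule
\end{array}$
\end{table}

\begin{table}[htbp]
\caption{Toric surfaces, with $q_1\leq q_2$}\label{tab:toric}
\renewcommand{\arraystretch}{1.35}
$\begin{array}{clc}
\toprule
\text{index}&(a_1,a_2)&\text{number}\\
\midrule
1&(\frac1{q_1},\frac1{q_2})\text{ with }q_i\mid2;\quad(2,-1),\ (\frac23,-\frac13)&3+2\\
2&(\frac1{q_1},\frac14)\text{ with }q_1\mid4;\quad(\frac2{q_1},\frac2{q_2})\text{ with }q_i\mid3;\quad(\frac34,-\frac14)&3+3+1\\
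3&(\frac1{q_1},\frac1{q_2})\text{ with }q_i\mid6,\ q_2\geq3;\quad(\frac3{q_1},\frac3{q_2})\text{ with }q_i\mid4;&7+6+5\\
 &(3,0),\ (2,-\frac15),\ (\frac45,-\frac15),\ (\frac23,-\frac16),\ (\frac29,-\frac19)\\
\bottomrule
\end{array}$
\end{table}

\begin{rem}
By Lemma~\ref{lem:iso}, the isomorphism classes within a family form the quotient of $\PP^1\setminus\{0,1,\infty\}$ by the permutations of points with equal coefficients. For the three families with $q_3=2$ this is $\A^1$, as stated in \cite{Suess}. For the family with $q_3=4$ it is $\A^1$ with one point removed.
\end{rem}

\begin{rem}
Our multidivisors are equivalent to those of \cite{Suess}, and the totals $18$, $17$, $54$ agree with \cite{HHS}. The names used in \cite{Suess} for singularities of index three translate as
\begin{gather*}
A_1(1)=L_1,\quad A_1(2)=L_2,\quad D_m(1)=M_{3m-10},\quad D_m(2)=M_{3m-8},\\
A_m(11)=L_{3m-5},\quad A_m(12)=L_{3m-3},\quad A_m(22)=L_{3m-1}.
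\end{gather*}
The comparison reveals four misprints there. The total for index two is $9+1+7=17$ rather than $16$. The surface with singularity $D_5(2)$ has degree $\frac{16}3$. The hyperbolic point of $(\{-4,2\},\frac12,\frac12)$ is $A_5$. The fork of $(\{-\frac32,0\},\frac14,\frac12)$ is $D_4(2)$.
\end{rem}

\clearpage
\begin{thebibliography}{HHHS22}
\bibitem[AN06]{AN} V.~Alexeev and V.~V.~Nikulin, \emph{Del Pezzo and K3 surfaces}, MSJ Memoirs 15, 2006.
\bibitem[AHS08]{AHS} K.~Altmann, J.~Hausen and H.~S\"uss, \emph{Gluing affine torus actions via divisorial fans}, Transform. Groups 13 (2008), 215--242.
\bibitem[ABHW17]{ABHW} I.~Arzhantsev, L.~Braun, J.~Hausen and M.~Wrobel, \emph{Log terminal singularities, platonic tuples and iteration of Cox rings}, arXiv:1703.03627.
\bibitem[ADHL15]{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface, \emph{Cox rings}, Cambridge University Press, 2015.
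\bibitem[B\"au23]{Bae} A.~B\"auerle, \emph{Sharp volume and multiplicity bounds for Fano simplices}, arXiv:2308.12719.
\bibitem[Dai07]{Dais} D.~I.~Dais, \emph{Classification of toric log del Pezzo surfaces having Picard number $1$ and index $\leq3$}, arXiv:0709.0999.
\bibitem[FY14]{FY} K.~Fujita and K.~Yasutake, \emph{Classification of log del Pezzo surfaces of index three}, arXiv:1401.1283.
\bibitem[HHHS22]{HHHS} D.~H\"attig, B.~Hafner, J.~Hausen and J.~Springer, \emph{Del Pezzo surfaces of Picard number one admitting a torus action}, arXiv:2207.14790.
\bibitem[HHS23]{HHS} D.~H\"attig, J.~Hausen and J.~Springer, \emph{Classifying log del Pezzo surfaces with torus action}, arXiv:2302.03095.
\bibitem[LS10]{LS} A.~Liendo and H.~S\"uss, \emph{Normal singularities with torus actions}, arXiv:1005.2462.
\bibitem[Nak07]{Nak} N.~Nakayama, \emph{Classification of log del Pezzo surfaces of index two}, J. Math. Sci. Univ. Tokyo 14 (2007), 293--498.
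\bibitem[OW77]{OW} P.~Orlik and P.~Wagreich, \emph{Algebraic surfaces with $k^*$-action}, Acta Math. 138 (1977), 43--81.
\bibitem[S\"us08]{Suess} H.~S\"uss, \emph{Canonical divisors on T-varieties}, arXiv:0811.0626.
\bibitem[Wat81]{Wat} K.~Watanabe, \emph{Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. 83 (1981), 203--211.
\end{thebibliography}

\end{document}
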